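\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}[theorem]{Main Result}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\qed}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Polynomial relations that determine a spherical building}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
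Let $\Delta$ be the building of a split simple group of type $\mathsf A$, $\mathsf D$ or $\mathsf E$, of rank at least $2$, over an arbitrary infinite field. We show that $\Delta$ is determined by every nontrivial invariant relation among its vertices of one type that is defined by polynomial equations, however many vertices the relation involves. Every bijection preserving such a relation extends to an isomorphism of buildings. Hence, in the Fundamental Theorem of Projective Geometry and in its analogues for Grassmannians and exceptional geometries, collinearity can be replaced by any nontrivial invariant polynomial condition.
\end{abstract}

\section{Introduction}

Let $\K$ be a field and let $X$ be the set of subspaces of one given dimension of the projective space $\PG(r,\K)$, $r\geq2$. If $X$ is the set of points, then the \emph{Fundamental Theorem of Projective Geometry} says that a permutation of $X$ preserving collinearity of triples is semi-linear. For the intermediate dimensions, Chow \cite{Chow} obtained the same conclusion, up to duality, for permutations preserving adjacency. Lim \cite{Lim} replaced adjacency by a lower bound on the dimension of the intersection. De Schepper and Van Maldeghem \cite{DV1} treated every single Weyl distance and every such incidence condition, also between subspaces of different dimensions and over skew fields, and they proposed to study the same question in all spherical buildings. They dealt with polar spaces in \cite{DV2}. Opposition of vertices was studied by Kasikova and Van Maldeghem \cite{KV}, and for further exceptional types by Busch and Van Maldeghem \cite{BV}.

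These theorems suggest that the choice of the relation hardly matters. Over finite fields there is a reason for this, used in \cite[\S4]{DV1}: the automorphism group of the geometry is, as a rule, maximal in the symmetric or alternating group on $X$, by a theorem of Liebeck, Praeger and Saxl \cite{LPS}. That theorem takes care of relations among any number of vertices at once, but it rests on the classification of finite simple groups and says nothing about infinite fields.

In the present paper we prove a general statement over infinite fields. We let $X$ be the set of vertices of any one type of a split building of type $\mathsf A_r$, $\mathsf D_r$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, and we show that \emph{every nontrivial invariant relation on $X$ defined by polynomial equations determines the building}. There is no restriction on the number of arguments, the degree of the equations or the characteristic, and there are no exceptions. Note that there are only finitely many invariant binary relations. In higher arity the orbits have moduli, and no list of cases is available.

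For the points of a projective space, a stronger result is known. Bogomolov and Rovinsky \cite{BR} showed that the projective group and any non-collineation generate a highly transitive group; see also Kaplan and Simon \cite{KS}. We use their theorem at one place, inside a singular subspace. Its proof relies on the fact that the pointwise stabilizer of a hyperplane is transitive on the remaining points, which is special to projective spaces. Over algebraically closed fields, Zilber's restricted trichotomy offers a general method for recovering a variety from algebraic relations, see Castle and Hasson \cite{CH}. That method is not available when, as here, one is only given a permutation of the rational points over a field like $\mathbb Q$. The reconstruction theorems of Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} start from the entire Zariski topology, rather than from one relation.

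Our proof is uniform in the type. We fix all arguments of the relation but one, and distinguish two cases according to the size of the resulting sets. If they are small, then we degenerate tuples into a plane and apply the Hales--Jewett theorem. If they are large, then we use tori to show that only finitely many images of lines (or of certain singular subspaces) pass through two given points. This step is in the spirit of Mori's bend-and-break \cite{Mori}. In both cases, what remains is to exclude that a line is mapped into an orbit of higher degree of a fundamental $\SL_2(\K)$. For this we use the property of lines that underlies the round-up triples and quadruples of \cite{KV,DV1}.

\section{Statements of the results}

Throughout, $\K$ is an infinite commutative field and $\Phi$ is an irreducible simply laced root system of rank at least $2$, with simple roots $\alpha_j$, $j\in I$, and Weyl group $W$. Let $G$ be the group of $\K$-points of the simply connected split group of type $\Phi$, and let $\Delta$ be its building. We fix $i\in I$ and let $X$ be the set of vertices of type $i$, which we call \emph{points}. A \emph{line} is the set of points completing a given panel of cotype $i$ to a chamber. Every collineation of this point-line geometry is induced by an automorphism of $\Delta$, see \cite[\S3]{Cohen} and the introduction of \cite{BV}.

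Let $\omega$ be the $i$th fundamental weight and $V$ the Weyl module with highest weight $\omega$. We identify $X$ with the orbit of the highest weight point in $\PG(V)$. In type $\mathsf A$ this is the Pl\"ucker embedding. A relation $\cR\subseteq X^n$ is \emph{closed} if it is the common zero set in $X^n$ of polynomials over $\K$ that are homogeneous in each of the $n$ arguments. A permutation $h$ of $X$ \emph{preserves} $\cR$ if $h\cR=\cR$. We call $\cR$ \emph{invariant} if $G$ preserves it, and \emph{trivial} if all permutations of $X$ do.

\begin{main}\label{main1}
Let $\cR\subseteq X^n$ be a nontrivial closed invariant relation. Then every permutation of $X$ preserving $\cR$ is induced by an automorphism of $\Delta$.
\end{main}

The relation also determines the field and the type.

\begin{main}\label{main2}
Let $(\K,\Delta,X)$ and $(\K',\Delta',X')$ be as above, and let $\cR\subseteq X^n$ and $\cR'\subseteq(X')^n$ be nontrivial closed invariant relations. Then every bijection $X\to X'$ taking $\cR$ onto $\cR'$ is induced by an isomorphism $\Delta\to\Delta'$. In particular $\K\cong\K'$, and the diagrams with their distinguished nodes are isomorphic.
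\end{main}

For vector spaces, Main Result~\ref{main1} reads as follows.

\begin{cor}\label{corA}
Let $r\geq2$ and $0\leq j\leq r-1$. Consider a nontrivial, projectively invariant condition on $n$-tuples of $j$-spaces of $\PG(r,\K)$, given by polynomial equations in the Pl\"ucker coordinates. Then every permutation of the $j$-spaces preserving this condition is induced by a semi-linear permutation of the underlying vector space or, if $r=2j+1$, possibly by a duality.
\end{cor}

Examples, whenever they are nontrivial, are the conditions that $n$ subspaces span a space of dimension at most $d$, that they lie on a common hypersurface of degree $d$, or that they have a common transversal line over the algebraic closure of $\K$. In all types, invariant theory provides examples.

\begin{cor}\label{corinv}
Let $\varphi$ be a nonconstant $G$-invariant polynomial on $V^n$, homogeneous in each argument and not identically zero on $X^n$. Then every permutation of $X$ preserving the relation $\varphi(x_1,\ldots,x_n)=0$ is induced by an automorphism of $\Delta$.
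\end{cor}

\textbf{Notation.} Topological terms refer to the Zariski topology on $\K$-points. Roots satisfy $(\gamma,\gamma)=2$. We write $U_\gamma$ for a root group, $G_\gamma=\<U_\gamma,U_{-\gamma}\>$, and $G_J=\<G_{\alpha_j}:j\in J\>$ for $J\subseteq I$. The standard Borel subgroup is $B$, and the point it fixes is also denoted by $\omega$. A tuple is \emph{injective} if its entries are distinct.

For a connected subset $J\ni i$ of the diagram we put $R_J=G_J\omega$, and we call the sets $gR_J$, $g\in G$, the \emph{$J$-residues}. The $\{i\}$-residues are the lines, and we put $L=R_{\{i\}}$. If $k$ is a neighbor of $i$, then the $\{i,k\}$-residues are projective planes, called \emph{$k$-planes}. A \emph{branch} is a connected component of $I\setminus\{i\}$, and $J$ is \emph{admissible} if it is the union of $\{i\}$ and some (possibly no) branches.

\section{Proofs}

\subsection{Generalities}\label{general}

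We collect some standard facts, see \cite{Borel,Tits}. Apartments correspond to maximal split tori $T$. The points of the apartment are the $T$-fixed points of $X$, and we identify them with the weights in $W\omega$. Two pairs of such points that are conjugate under $G$ are conjugate under $W$. A root group $U_\gamma$ of $T$ fixes the $T$-fixed point $x$ if and only if $(x,\gamma)\geq0$.

If $(x,\gamma)\neq0$, then we call $G_\gamma x$ a \emph{root curve} of \emph{degree} $|(x,\gamma)|$. It is a closed $T$-stable set, on which $G_\gamma$ acts as on $\PG(1,\K)$. Its proper closed subsets are finite, and its only finite $T$-orbits are $\{x\}$ and $\{s_\gamma x\}$. The root curves of degree $1$ are precisely the lines, and these are lines of $\PG(V)$.

\begin{itemize}
\item[(F1)] For a point $y$ and a line $M$, all pairs $(x,y)$ with $x\in M$, except at most one, lie in a single $G$-orbit. (Project a chamber containing $y$ onto a panel defining $M$.)

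\item[(F2)] If $(x,\gamma)\geq0$ and $(s_\beta x,\gamma)\geq0$, then $U_\gamma$ fixes the root curve $G_\beta x$ pointwise. Indeed, the group $U_\gamma U_{s_\beta\gamma}$ fixes $x$ and is normalized by $G_\beta$.

\item[(F3)] A point fixed by a subtorus $Z$ of $T$ of codimension $1$ is fixed by $T$, or lies on a root curve $G_\gamma x$ with $\gamma$ trivial on $Z$. This is seen in the coordinates of its Bruhat cell. Such a $Z$ exists if the closure of the $T$-orbit of the point has at most two $T$-fixed points, since the weights occurring in the point then lie on a segment.

\item[(F4)] The closure of the $B$-orbit of a point $x\neq\omega$ contains $L$, and it contains a line through $x$.

\item[(F5)] For a one-parameter subgroup $\lambda$ of a split torus, the map $x\mapsto\lim_{t\to0}\lambda(t)x$ takes every closed invariant relation into itself.

\item[(F6)] If $f$ is a permutation of $X$, if all $f^\nu Y$, $\nu\geq0$, are closed and if $fY\subseteq Y$, then $fY=Y$, because $X$ is Noetherian. In particular, the stabilizer in $G$ of a closed set is closed. So if it contains a subgroup of finite index of a root group or of a split torus, then it contains that entire group.
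\end{itemize}

The residue $R_J$ is the intersection of $X$ with a subspace of $\PG(V)$. With the lines it contains, it is the point-line geometry belonging to $(G_J,i)$. Its $T$-fixed points are the vertices of a face of the convex hull of $W\omega$, and $G_\gamma\leq G_J$ for all roots $\gamma$ parallel to that face. Two $T$-fixed points lie in a common $J$-residue if and only if they lie in $wR_J$ for some $w\in W$.

The stabilizer $G_L$ of $L$ is generated by $B$ and the $G_{\alpha_j}$ with $j$ not a neighbor of $i$. Hence, for admissible $J$, every line lies in a unique $J$-residue. Finally, suppose that $J\neq I$ is admissible and is a path with end node $i$ (possibly $J=\{i\}$). Then $R_J$ is a projective space, and its stabilizer induces the full projective group on it. Indeed, $G_J$ induces the special linear group, and the coroot of a neighbor $k\notin J$ of $i$ induces homologies of all ratios.

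In the rest of this section, $H$ is a group of permutations of $X$ containing those induced by $G$.

\subsection{Residues and root curves}

The goal of this subsection is the criterion in Proposition~\ref{criterion}.

\begin{lemma}\label{residue}
Let $\cY$ be a $G$-invariant family of closed subsets of $X$. For a line $M$, let $\widehat M$ be the intersection of the members of $\cY\cup\{X\}$ containing $M$. Then $\widehat L=R_J$ for some admissible $J$.
\end{lemma}

\begin{proof}
The stabilizer $P$ of $\widehat L$ in $G$ contains $G_L$. So $P$ is a standard parabolic subgroup and, by (F4), $\widehat L$ is a union of lines. If $gL$ is one of them, then $g\widehat L=\widehat{gL}\subseteq\widehat L$, so $g\in P$ by (F6). Hence $\widehat L=P\omega$. This is $R_J$, where $J$ is the component of $i$ in $\{j:G_{\alpha_j}\leq P\}$. The latter set contains all non-neighbors of $i$, so $J$ is admissible.
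\end{proof}

\begin{lemma}\label{three}
Let $N\subseteq X$ be closed, with $|N|\geq3$. Suppose that every maximal split torus and every root group that fixes two distinct points of $N$ stabilizes $N$. Then $N$ is a root curve or contains a line.
\end{lemma}

\begin{proof}
Let $T$ fix two points $x,x'$ of $N$. Suppose first that $T$ fixes no other point of $N$. By (F3), every other point of $N$ lies on a $T$-stable root curve. This curve is contained in $N$, so its $T$-fixed points are $x$ and $x'$. There is at most one such curve, and hence it equals $N$.

Now suppose that $T$ fixes three points of $N$. Every root is nonnegative on two of them or nonpositive on two of them. So the set $\Psi$ of roots $\gamma$ for which $U_\gamma$ stabilizes $N$ satisfies $\Psi\cup-\Psi=\Phi$. By the commutator relations, $\Psi$ contains every root that is a sum of two of its members. Therefore $\Psi$ contains a positive system \cite[VI, \S1.7]{Bou}. Thus a Borel subgroup stabilizes $N$, and (F4) applies.
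\end{proof}

\begin{lemma}\label{curves}
Let $J$ be admissible. Suppose that, for every $h\in H$, the set $hR_J$ is contained in a $J$-residue or in a root curve. Then $H$ permutes the $J$-residues.
\end{lemma}

\begin{proof}
It suffices to show that every $hR_J$ lies in a $J$-residue, since equality then follows by applying this to $h^{-1}$ and using (F6). So assume that $hR_J$ lies in a root curve $D$ that is in no $J$-residue. Then $D$ has degree $d\geq2$.

Let $\cE$ be the set of $H$-images of pairs of distinct points of $R_J$. By hypothesis, every pair in $\cE$ lies in a $J$-residue or on a root curve. Choose distinct $x,x'\in hL$, so that $(x,x')\in\cE$. We can choose $T$ such that $D=G_\beta x$, $x'=s_\beta x$ and $(x,\beta)=d$. Take a system of simple roots for which $x=\omega$ and $\beta$ has minimal height. Then $(\beta,\alpha_j)\leq0$ for $j\neq i$, and so $(\beta,\alpha_i)=1$. Hence $\beta=\gamma+\delta$ for roots $\gamma,\delta$ with $(x,\gamma)=1$ and $(x,\delta)=d-1$.

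We claim that $(x,y_0)\notin\cE$ for $y_0\in\{s_\gamma s_\delta x,s_\delta s_\gamma x\}$. We have
$$x-s_\gamma s_\delta x=d\gamma+(d-1)\delta,\qquad x-s_\delta s_\gamma x=\gamma+d\delta,$$
and both vectors have squared length $2(d^2-d+1)$. For two points on a root curve of degree $e$, the squared length would be $2e^2$. Since $(d-1)^2<d^2-d+1<d^2$, no root curve contains $x$ and $y_0$. Also, $x$ and $y_0$ are non-adjacent vertices of the convex hexagon $\<s_\gamma,s_\delta\>x$. So a face of the convex hull of $W\omega$ containing both contains the whole hexagon, and the corresponding residue contains $D$. Hence no $J$-residue contains $x$ and $y_0$, and the claim follows.

The group $G_0=\<G_\gamma,G_\delta\>$ has type $\mathsf A_2$, and the stabilizer of $x$ in $G_0$ is a Borel subgroup. So we can identify $G_0x$ with the set of flags of $\PG(2,\K)$. Then $D=\{(p,pc):p\in\ell\}$ for some line $\ell$ and some point $c\notin\ell$. Write $x=(p_1,p_1c)$ and $x'=(p_2,p_2c)$. Pick $q\in p_2c\setminus\{p_2,c\}$ and put $y=(q,qp_1)$.

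The flag $y$ is opposite all $z\in D\setminus\{x,x'\}$. For these $z$, the pair $(z,y)$ is $G_0$-conjugate to $(x,x')$ and belongs to $\cE$. On the other hand, $y$ is at gallery distance $2$ from $x$ and from $x'$, so $(x,y),(x',y)\notin\cE$ by our claim. Applying $h^{-1}$, we find exactly two points $z\in L$ with $(z,h^{-1}y)\notin\cE$. This contradicts (F1).
\end{proof}

\begin{prop}\label{criterion}
Suppose that the hypothesis of Lemma~\ref{curves} holds for some admissible $J\neq I$. Then $H$ consists of collineations.
\end{prop}

\begin{proof}
For $z\in X$, let $z^\sim$ be the union of the $J$-residues containing $z$. The set $\omega^\sim$ is the union of the cells $Bw\omega$ with $w$ in the product $W_{I\setminus\{i\}}W_J$ of standard parabolic subgroups. It is closed, by the subword property of the Bruhat order. By (F1), each $z^\sim$ therefore contains every line that it meets in two points.

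Let $\cY$ consist of the sets $z^\sim$ and the $J$-residues. This family is $H$-invariant by Lemma~\ref{curves}. By Lemma~\ref{residue}, $\widehat L=R_{J'}$ for some admissible $J'\subseteq J$. Suppose that $J'$ contains a neighbor $j$ of $i$. Choose a neighbor $k\notin J$ of $i$, and put $y=\omega-\alpha_i-\alpha_j$ and $z=\omega-\alpha_i-\alpha_k$. As $z$ and $L$ lie in a plane, $L\subseteq z^\sim$, and so $y\in\widehat L\subseteq z^\sim$. But $y$ and $z$ are opposite vertices of the octahedron $W_{\{i,j,k\}}\omega$. Hence a residue $wR_J$ containing both also contains $\omega$ and $\omega-\alpha_i$. It then contains $L$ and equals $R_J$, whereas $z\notin R_J$. We conclude that $\widehat L=L$.

So every line is the intersection of the members of $\cY$ containing any two of its points. The same then holds for $hL$, $h\in H$. Thus $hL$ satisfies the hypotheses of Lemma~\ref{three}, and if it contains a line, then it equals that line. Hence $hL$ is a root curve, and we apply Lemma~\ref{curves} with $J=\{i\}$.
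\end{proof}

\subsection{A relation of minimal arity}

We turn to Main Result~\ref{main1}. We may assume that $\K$ is not algebraic over a finite field. Indeed, let $\K^*$ be a nonprincipal ultrapower of $\K$ indexed by $\mathbb N$; it is uncountable. The equations of $\cR$ define a nontrivial closed invariant relation over $\K^*$. If $h$ preserves $\cR$, then the ultrapower $h^*$ preserves that relation, and if $h^*$ is a collineation, then so is $h$.

From now on, $H$ is the group of all permutations preserving the given relation. We replace $\cR$ by a nontrivial closed $H$-invariant relation of smallest possible arity $m+1$. By transitivity, $m\geq1$. For $F\in X^m$ we define the \emph{fiber}
$$E(F)=\{y\in X:(F,y)\in\cR\}.$$
The fibers are closed, they are defined by polynomials of bounded degree, and $H$ permutes them.

\begin{lemma}\label{minimal}
The relation $\cR$ contains an injective tuple, and $E(F)\neq X$ for every injective $F$.
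\end{lemma}

\begin{proof}
Identifying two arguments of $\cR$ gives a closed $H$-invariant relation of smaller arity, hence a trivial one. So $\cR$ would be trivial if it had no injective tuple. Likewise, $\{F:E(F)=X\}$ is closed and trivial. If it contained an injective tuple, then it would contain all of them, and these are dense in $X^m$. Then $\cR=X^{m+1}$, a contradiction.
\end{proof}

Let $\pr$ be the projection of $V$, along the other weight spaces, onto the $2$-space spanned by $L$. For a neighbor $k$ of $i$, define similarly the projection $\pr_k$ onto the $3$-space spanned by $R_{\{i,k\}}$. On the points of $X$ that they do not annihilate, these projections agree with limit maps as in (F5). For this, take $\lambda$ zero on $\alpha_i$ (respectively on $\alpha_i$ and $\alpha_k$) and negative on the other simple roots. We represent points by vectors whenever convenient.

\begin{lemma}\label{generic}
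For distinct points $x,x'$, the set of $g\in G$ for which $\pr(gx)$ and $\pr(gx')$ are linearly independent is open and dense. Hence the same holds for $\pr_k$.
\end{lemma}

\begin{proof}
As $G$ is irreducible, it suffices to find one such $g$. We may assume $x=\omega$. By (F4), there is $g\in B$ such that $gx'$ has a nonzero component of weight $\omega-\alpha_i$.
\end{proof}

In particular, $\cR$ contains an injective tuple of points of $L$.

Let $A$ be the set of neighbors $k$ of $i$ with the following property: for no injective $F\in L^m$ does $E(F)$ contain a point of $\pi\setminus L$, where $\pi$ is a $k$-plane through $L$.

\begin{lemma}\label{planes}
If the neighbor $k$ of $i$ is not in $A$, then there is an injective $F\in L^m$ such that $E(F)$ contains all $k$-planes through $L$.
\end{lemma}

\begin{proof}
The group $G_L$ is transitive on the $k$-planes through $L$. It is the product of the pointwise stabilizer of $L$ and the group $TG_{\alpha_i}$, which stabilizes $R_{\{i,k\}}$. So the pointwise stabilizer of $L$ is transitive on these planes. It also induces all elations with axis $L$ in each of them. It stabilizes the closed set $E(F)$ for every $F\in L^m$, and the lemma follows.
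\end{proof}

\subsection{The case $A\neq\emptyset$}

For $k\in A$ and distinct points $x,x'$, let $N_k(x,x')$ be the set of points $y$ such that $\pr_k(gx)$, $\pr_k(gx')$ and $\pr_k(gy)$ are linearly dependent for all $g\in G$. We call it a \emph{$k$-span}, and we call $N(x,x')=\bigcap_{k\in A}N_k(x,x')$ a \emph{span}. These sets are closed. By Lemma~\ref{generic}, a $k$-span is the $k$-span of any two of its points, and the same then holds for spans.

In this subsection, $J$ is the largest admissible set disjoint from $A$. So $J\neq I$.

\begin{lemma}\label{span}
An infinite span is a root curve or is contained in a $J$-residue.
\end{lemma}

\begin{proof}
By Lemma~\ref{three}, we may assume that the span contains $L$. It is the only span that does, so by Lemma~\ref{residue} it equals $R_{J'}$ with $J'$ admissible. Taking $g=1$, we see that it does not contain $R_{\{i,k\}}$ for any $k\in A$. Hence $J'\subseteq J$.
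\end{proof}

\begin{lemma}\label{outlier}
Let $k\in A$, let $F\in X^m$ be injective, and let $y\in E(F)$ not be an entry of $F$. Then $y\in N_k(x,x')$ for two distinct entries $x,x'$ of $F$. In particular $m\geq2$, and every span or $k$-span that contains $F$ contains $E(F)$.
\end{lemma}

\begin{proof}
Suppose not. Intersecting finitely many dense open subsets of $G$, we find $g$ such that $\pr_k\circ g$ takes $(F,y)$ to an injective tuple $(F',y')$ of the plane $\pi=R_{\{i,k\}}$, and such that no two entries of $F'$ are on a line with $y'$. By (F5), $(F',y')\in\cR$. Choose a line $M$ of $\pi$ missing $y'$. A suitable one-parameter subgroup of $G_{\{i,k\}}\cong\SL_3(\K)$ has a limit map that fixes $y'$ and projects the rest of $\pi$ from $y'$ onto $M$. We obtain an injective $F''\in M^m$ with $y'\in E(F'')$. Since $G$ is transitive on lines, this contradicts $k\in A$.
\end{proof}

We identify $L$ with $\K\cup\{\infty\}$, so that $G_L$ induces $\PGL_2(\K)$. Fix an injective tuple $(a_1,\ldots,a_m,\infty)\in\cR$. Let $\K_0$ be a subfield containing all $a_j$. We call a subset $Y$ of $\K_0$ \emph{saturated} if, for all $b,c,w\in\K_0$,
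\begin{equation}\label{sat}
w-c\prod_{l\neq j}(b-a_l)\in Y\ \text{ for all }j\in\{1,\ldots,m\}\quad\Longrightarrow\quad w\in Y.
\end{equation}
This property is invariant under the affine group of $\K_0$.

\begin{lemma}\label{generation}
If $\K_0$ is finitely generated, then it has a finite subset $Q$ that lies in no proper saturated subset.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finitely generated subring that contains the $a_j$ and has field of fractions $\K_0$. Write $\Lambda$ as a quotient of $\mathbb Z[\theta_1,\ldots,\theta_q]$ and lift the $a_j$ to polynomials. On polynomials we use the submultiplicative norm $\|\sum c_\mu\mu\|=\sum|c_\mu|2^{\deg\mu}$, where $\mu$ runs through the monomials. For $e$ large enough,
$$\Big\|\prod_{l\neq j}(b-a_l)-b^{m-1}\Big\|<\|b\|^{m-1}\qquad\text{for all $j$ and all }b\in\{2^e,\theta_1^e,\ldots,\theta_q^e\}.$$
Let $Q$ be the image of the finite set of polynomials in which all exponents are less than $e(m-1)$ and all coefficients have absolute value less than $2^{e(m-1)}$. Let $Y\supseteq Q$ be saturated.

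If $w$ is any other polynomial, then there are $b$ as above and a signed monomial $c$ such that $\|w-cb^{m-1}\|=\|w\|-\|c\|\,\|b\|^{m-1}$. All $m$ polynomials on the left of (\ref{sat}) then have smaller norm than $w$. By induction on the norm, $\Lambda\subseteq Y$.

Now let $w=y/z$ with $y,z\in\Lambda$. For $b=1/z$ and $c=wz^{m-1}$, the elements on the left of (\ref{sat}) are $w\big(1-\prod_{l\neq j}(1-za_l)\big)$. They lie in $\Lambda$, and so $w\in Y$.
\end{proof}

\begin{lemma}\label{ramsey}
For every $h\in H$, the set $hL$ is contained in a span.
\end{lemma}

\begin{proof}
Fix $k\in A$. For $s,s'\in\K$ write $s\approx s'$ if $N_k(h\infty,hs)=N_k(h\infty,hs')$. It suffices to show that this equivalence relation has only one class.

We claim that every class $Y$ is saturated in $\K$. If $c=0$ or $b=a_l$ for some $l$, then $w$ itself occurs on the left of (\ref{sat}), as $m\geq2$. Otherwise, the projectivity
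$$x\mapsto w-\frac{c\prod_l(b-a_l)}{b-x}$$
takes $(a_1,\ldots,a_m)$ to the tuple $F$ of elements on the left of (\ref{sat}), and it takes $\infty$ to $w$. So $hw\in E(hF)$. If the entries of $F$ lie in $Y$, then Lemma~\ref{outlier} puts $hw$ in the $k$-span defining $Y$. The claim follows.

Let $\K_0$ be any infinite finitely generated subfield containing the $a_j$, and let $Q$ be as in Lemma~\ref{generation}. For every $(s,t)\in\K_0^2$ there are $j<l$ with $s+ta_j\approx s+ta_l$. This is clear for $t=0$. For $t\neq0$, apply Lemma~\ref{outlier} to the image under $h$ of $(s+ta_1,\ldots,s+ta_m,\infty)\in\cR$. We color $(s,t)$ with one such pair $(j,l)$.

Let $\Omega\subseteq\K_0^2$ be the finite set of solutions of the systems $s+ta_j=0$, $s+ta_l=q$, for all $j<l$ and $q\in Q$. By the Hales--Jewett theorem \cite{HJ}, for large $\nu$ every coloring of $\Omega^\nu$ with $\binom m2$ colors has a monochromatic combinatorial line. Choose $r_1,\ldots,r_\nu\in\K_0$ with all nonempty subsums nonzero, and pull back our coloring by $(p_1,\ldots,p_\nu)\mapsto r_1p_1+\cdots+r_\nu p_\nu$. We obtain a monochromatic set $(s_0,t_0)+r\Omega$ with $r\neq0$, say of color $(j,l)$. Then
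$$s_0+t_0a_j\approx s_0+t_0a_l+rq\qquad\text{for all }q\in Q.$$
So one class contains an affine image of $Q$, and hence it contains $\K_0$. As $\K$ is not algebraic over a finite field, any two elements of $\K$ lie in such a field $\K_0$. The lemma is proved.
\end{proof}

\begin{prop}\label{caseA}
If $A\neq\emptyset$, then $H$ consists of collineations.
\end{prop}

\begin{proof}
Fix $h\in H$. For a line $M$, let $N(M)$ be the span containing $hM$, which exists by Lemma~\ref{ramsey}. Let $j\in J$ be a neighbor of $i$ and let $\pi$ be a $j$-plane through $M$. By Lemma~\ref{planes}, $\pi\subseteq E(F)$ for some injective $F\in M^m$. By Lemma~\ref{outlier}, $h\pi\subseteq E(hF)\subseteq N(M)$. So $N$ is constant on the lines of every $j$-plane.

It follows that $N(gL)=N(L)$ for all $g$ in the group generated by $G_L$ and these $G_{\alpha_j}$. This group contains $G_J$, and hence $hR_J\subseteq N(L)$. Now apply Lemma~\ref{span} and Proposition~\ref{criterion}.
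\end{proof}

\subsection{The case $A=\emptyset$}

For $C\subseteq X$, let $\widehat C$ be the intersection of all fibers containing $C$. By Lemma~\ref{residue}, $R:=\widehat L$ equals $R_J$ for some admissible $J$. By Lemmas~\ref{minimal} and~\ref{planes}, $J\neq I$.

\begin{lemma}\label{projective}
The set $J$ is a path with end node $i$. So $R$ is a projective space, possibly a line.
\end{lemma}

\begin{proof}
Suppose not. The diagram is a tree with at most one node of valency $3$ and none of larger valency. Hence $I\setminus J$ is a single branch, and $J'=\{i\}\cup(I\setminus J)$ is a path with end node $i$. If $k$ is the neighbor of $i$ in $J'$, then the projective space $R_{J'}$ is a union of $k$-planes through $L$. By Lemmas~\ref{minimal} and~\ref{planes}, it is contained in a fiber $Y\neq X$.

The groups $G_{J\setminus\{i\}}$ and $G_{I\setminus J}$ commute, and their product is transitive on the lines through $\omega$. So every such line lies in $gR=\widehat{gL}$ for some $g\in G_{I\setminus J}$. Since $gL\subseteq R_{J'}\subseteq Y$, that line lies in $Y$. This shows that a fiber containing a $J'$-residue contains all lines meeting it. As $J'$-residues are projective spaces, the fiber then contains all $J'$-residues meeting the given one. By connectivity $Y=X$, a contradiction.
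\end{proof}

We now use \cite[Theorem~3.1]{BR}: a group of permutations of an infinite projective space of dimension at least $2$ over a field that contains the projective group and a non-collineation is $n$-transitive for all $n$. Let $H_R$ be the stabilizer of $R$ in $H$. By the end of Subsection~\ref{general}, there are two possibilities, and we define a family $\cC$ of infinite sets accordingly.

\begin{itemize}
\item[(a)] The group $H_R$ permutes the lines contained in $R$ (this includes the case $R=L$). Then we put $\cC=\{hL:h\in H\}$.
\item[(b)] We have $R\neq L$, and $H_R$ is $n$-transitive on $R$ for all $n$. Then we put $\cC=\{hR:h\in H\}$.
\end{itemize}

We call the sets $hR$, $h\in H$, \emph{blocks}. They are the sets $\widehat C$ with $C\in\cC$, so they are closed. By (F6), no block properly contains another one. In particular, a block containing a line is a $J$-residue.

\begin{lemma}\label{family}
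The family $\cC$ has the following properties.
\begin{itemize}
\item[$(i)$] There is $n_0\in\mathbb N$ such that, for all $C\in\cC$, the only block containing more than $n_0$ points of $C$ is $\widehat C$.
\item[$(ii)$] Two distinct points of a block $S$ lie in a unique $C\in\cC$ with $\widehat C=S$.
\item[$(iii)$] Every finite subset of a member of $\cC$ is mapped into $L$ by some element of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertions $(ii)$ and $(iii)$ follow at once from the definition of $\cC$. Let the fibers be defined by forms of degree at most $d$. In case (a), a fiber containing more than $d$ points of $L$ contains $L$, and hence $R$. In case (b), choose a finite set $R_0\subseteq R$ such that every form of degree at most $d$ vanishing on $R_0$ vanishes on $R$. Since $H_R$ can move any $|R_0|$ points of $R$ onto $R_0$, a fiber containing that many points of $R$ contains $R$. Blocks are intersections of fibers, so $(i)$ follows.
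\end{proof}

The next proposition is the main step in this case.

\begin{prop}\label{two}
Two distinct points lie in only finitely many members of $\cC$.
\end{prop}

\begin{proof}
Suppose not. By $(i)$ and $(ii)$ of Lemma~\ref{family}, among the sets that lie in infinitely many members of $\cC$ there is a finite one of largest size, say $F$, and $|F|\geq2$. By $(iii)$ we may assume $F\subseteq L$. By $(ii)$ we can choose $C\in\cC$ containing $F$ with $S:=\widehat C\neq R$. Then \emph{$S$ contains no line}. Otherwise $S$ would be a $J$-residue containing two points of $L$, hence containing $L$, and so $S=R$. In particular, $S\cap L$ is finite.

Let $\Gamma$ be the stabilizer of $S$ in $G$; it is a closed subgroup. By $(ii)$, an element of $\Gamma$ that maps two points of $C$ into $C$ stabilizes $C$. Let $\sigma$ be the standard panel of cotype $i$, and let $U$ be the unipotent radical of its stabilizer $G_\sigma$. The group $U$ fixes $L$ pointwise, so $\Gamma\cap U$ stabilizes $C$.

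\textbf{Step 1: tori in $\Gamma$.} For each $u\in C\setminus F$, choose an apartment containing $\sigma$ and $u$. It determines a Levi subgroup of $G_\sigma$, whose connected center $Z_u$ fixes $u$ and all points of $L$. By maximality of $F$, only finitely many members of $\cC$ contain $F\cup\{u\}$. So a subgroup of finite index of $Z_u$ stabilizes $C$, and $Z_u\leq\Gamma$ by (F6).

Fix one of these Levi subgroups $G_1=TG_\alpha$, with connected center $Z=(\ker\alpha)^\circ$. Let $\lambda$ be a one-parameter subgroup of $Z$ that is positive on the roots of $U$. For $u\in C\setminus F$ we have $Z_u=vZv^{-1}$ for some $v\in U$, and
$$v=\lim_{t\to0}\,\big(v\lambda(t)v^{-1}\big)\lambda(t)^{-1}\in\Gamma.$$
So $v^{-1}u$ is a $Z$-fixed point of $C$.

Assume that $Z$ fixes all points of $C\setminus F$. By (F3), infinitely many of them lie on one root curve $G_\alpha x$. This curve lies in the closed set $S$, and by Lemma~\ref{family}$(i)$ it lies in no other block. Hence $G_\alpha\leq\Gamma$, and $L=G_\alpha F\subseteq S$, a contradiction. So some $u$ differs from the corresponding $v^{-1}u$. Thus $C$ contains a $Z$-fixed point $u_0$ that is moved by $\Gamma\cap U$.

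\textbf{Step 2: a root group in $\Gamma$.} For each weight $\chi$ of $Z$ in $U$, let $U_{(\chi)}$ be the product of the root groups in $U$ of that weight. Since $\Phi$ is simply laced, distinct weights $\chi$ are not proportional. Moreover, each $U_{(\chi)}$ is a vector space, on which $Z$ acts by the scalar $\chi$, and which is either $1$-dimensional or the natural $G_\alpha$-module.

We claim that $\Gamma\cap U$ is generated by the groups $\Gamma\cap U_{(\chi)}$. Choose a one-parameter subgroup $\lambda'$ of $Z$ for which the ratios $\<\chi,\lambda'\>/\<\chi,\lambda\>$ are distinct, and list the weights as $\chi_1,\chi_2,\ldots$ by increasing ratio. Then $\mu_j=\<\chi_j,\lambda\>\lambda'-\<\chi_j,\lambda'\>\lambda$ is zero on $\chi_j$ and positive on all later weights. Write $v\in\Gamma\cap U$ as $v=v_1v_2\cdots$ with $v_j\in U_{(\chi_j)}$. Then $v_1=\lim_{t\to0}\mu_1(t)v\mu_1(t)^{-1}\in\Gamma$. Continuing with $v_1^{-1}v$ and $\mu_2$, and so on, we obtain the claim.

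So $u_0$ is moved by some $v\in\Gamma\cap U_{(\chi)}$. Conjugating by $Z$ and taking the closure, we get $\K v\leq\Gamma$. The stabilizers in $G_1$ of the $1$-space $\K v$ and of the point $u_0$ each contain a Borel subgroup of $G_1$; for $u_0$ this follows from (F3). Hence they contain a common maximal split torus, and we take this as our torus $T$. Then $u_0$ is $T$-fixed and $\K v=U_\beta$ for a root $\beta\neq\pm\alpha$. All points of the root curve $D=G_\beta u_0$, except at most one, belong to $C$.

\textbf{Step 3: the contradiction.} Call a $T$-stable root curve \emph{inner} if all but finitely many of its points lie in $C$. By Lemma~\ref{family}$(i)$ and $(ii)$, the stabilizer in $G$ of an inner curve stabilizes $S$ and $C$. Since $D$ is inner, $T$ and $G_\beta$ stabilize $C$. So $C\cap L$ is a finite $T$-stable set containing $F$. It therefore consists of the two $T$-fixed points $x,x'$ of $L$, where $x-x'=\alpha$ and $(x,\alpha)=1=-(x',\alpha)$.

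Neither $U_\alpha$ nor $U_{-\alpha}$ stabilizes $C$, as these groups move $x'$ and $x$, respectively, through infinitely many points of $L$. By (F2), it follows that $\alpha$ is positive on one $T$-fixed point of each inner curve and negative on the other.

Applied to $D$, this shows $(\alpha,\beta)\neq0$. Interchanging $x$ and $x'$ and replacing $\alpha$ by $-\alpha$ if necessary, we may assume $(\alpha,\beta)=1$. Since $U_\beta$ fixes $L$ pointwise, $e:=(x',\beta)\geq0$. The root curve $G_\beta x\subseteq C$ has degree $e+1$ and is not a line, so $e\geq1$. Hence $G_\beta x'$ is an inner curve. But $\alpha$ takes the values $-1$ and $-1-e$ on its $T$-fixed points $x'$ and $x'-e\beta$. This contradiction proves the proposition.
\end{proof}

\begin{prop}\label{caseB}
If $A=\emptyset$, then $H$ consists of collineations.
\end{prop}

\begin{proof}
By Proposition~\ref{two} and Lemma~\ref{family}$(ii)$, two distinct points lie in only finitely many blocks. By (F6), a split torus or a root group fixing two points of a block then stabilizes that block. By Lemma~\ref{three}, every block is a root curve or contains a line, and in the latter case it is a $J$-residue. So Proposition~\ref{criterion} applies.
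\end{proof}

\subsection{Proofs of the Main Results}

Propositions~\ref{caseA} and~\ref{caseB} show that every permutation preserving the given relation is a collineation. This proves Main Result~\ref{main1}, and Corollary~\ref{corA} is the special case of type $\mathsf A_r$.

For Corollary~\ref{corinv}, choose a one-parameter subgroup of the standard torus that is zero on $\alpha_i$ but not on $\omega$. It acts by a nontrivial scalar character on the span of $L$ in $V$. As $\varphi$ is invariant and has positive degree, it vanishes on $L^n$. So its zero set is a proper closed invariant relation containing an injective tuple. Such a relation is nontrivial, and Main Result~\ref{main1} applies.

Finally, let $f:X\to X'$ be as in Main Result~\ref{main2}. Let $\overline G$ be the group induced by $G$ on $X$. It is simple, and by Main Result~\ref{main1} it is normal in the group $H$ of all permutations preserving $\cR$. Its centralizer in $H$ is trivial, since parabolic subgroups are self-normalizing. So $\overline G$ is the unique minimal normal subgroup of $H$. The same holds on $X'$, and hence $f$ conjugates $\overline G$ onto $\overline{G'}$.

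By Borel and Tits \cite[\S8]{BT}, an abstract isomorphism between these groups is the composite of a field isomorphism and a special isogeny of the adjoint algebraic groups. In the simply laced case that isogeny is an isomorphism. So we obtain an isomorphism $\psi:\Delta\to\Delta'$ such that the vertices $\psi(x)$ and $f(x)$ have the same stabilizer in $\overline{G'}$, for all $x\in X$. Hence $\psi(x)=f(x)$, and Main Result~\ref{main2} is proved.

\section{The finite case and the other hypotheses}

Over a finite field every relation is closed. The problem then becomes that of finding the overgroups of $\overline G$ in the symmetric group on $X$, which is the subject of \cite{LPS}. Our proof uses limits and generic elements, and does not apply there.

For diagrams with a multiple bond, Main Result~\ref{main1} is false as stated. The points of a symplectic polar space are all the points of a projective space, and collinearity of triples in that projective space is a closed invariant relation preserved by the full projective group. The result also fails if vertices are replaced by larger flags, because of the relation ``having the same vertex of type $i$''.

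We have not treated skew fields, relations among vertices of several types, or relations that are neither closed nor complements of closed ones. For single Weyl distances in projective spaces, all three are covered by \cite{DV1}, so that paper is not a special case of the present one.

\end{document}
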